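\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\oH}{\overline{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
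\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Gradings by arbitrary groups on semisimple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gradings by arbitrary groups on finite direct sums of simple nonassociative algebras are classified in terms of a generalized loop construction, over any field and in any dimension. The same construction gives all finite-dimensional graded-simple algebras and their ideals. Over an algebraically closed field, we determine when ordinary loop algebras suffice, and we describe the fine gradings in finite dimension.
\end{abstract}

\maketitle

\section{Introduction}

The loop construction of Allison, Berman, Faulkner and Pianzola \cite{ABFP} attaches to a surjective homomorphism $\pi:G\to\overline G$ of abelian groups and a $\overline G$-graded algebra $\cS$ the $G$-graded algebra $L_\pi(\cS)=\bigoplus_{g\in G}\cS_{\pi(g)}\otimes g$. C\'ordova-Mart\'{\i}nez and Elduque \cite[Theorem 4.1 and Corollary 5.8]{CE} used it to pass from gradings on simple algebras to gradings on semisimple algebras. Here, as in their work, algebras need not be associative or unital, and \emph{semisimple} means a finite direct sum of simple ideals. Their classification has three hypotheses: the group is abelian, the field is algebraically closed, and the dimension is finite. For the classification up to isomorphism, the last two were removed by Bahturin and Kochetov \cite{BK} over the real numbers, and by Elduque \cite[Theorem 5.2]{Eld} over any field, using loop algebras twisted by $2$-cocycles.

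All these works need the group to be abelian, since they rely on the centroid being graded. The complex group algebra of the symmetric group $S_3$ shows what can happen otherwise: it is graded-simple, its centroid is not graded, and its simple ideals have different dimensions. For nonabelian groups, answers are known in particular varieties. Finite-dimensional graded-simple associative algebras are matrix algebras over graded-division algebras (see \cite{BZS} and \cite[Theorem 2.6]{EK}), and the support of a graded-simple Lie algebra generates an abelian group \cite{PRZ}. For general unital nonassociative rings there is a simplicity criterion of Nystedt and \"Oinert \cite{NO}, extending one of Jespers \cite{Jes}, which requires a hypercentral group.

The purpose of this paper is to treat all groups and all varieties. The centroid is replaced by a twisted group algebra $\cZ=\KK^\sigma N$ of a finite group, acted on by a subgroup $H$ of the grading group, and the loop algebra is replaced by a product $\cZ\otimes_\KK\cB$. We obtain the following results.
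\begin{itemize}
\item Gradings on semisimple algebras are classified up to isomorphism in these terms, with none of the three hypotheses (Theorem \ref{th:main}).
\item Every finite-dimensional graded-simple algebra has this form, and its ideals correspond to the $H$-stable ideals of $\cZ$. Hence it is semisimple in characteristic $0$, and it is simple whenever its centroid is a field (Theorem \ref{th:ideals} and Corollary \ref{co:Maschke}).
\item Over an algebraically closed field, the graded-simple semisimple algebras with a given simple ideal $\cS$ are all ordinary loop algebras of $\cS$ if and only if $\cS$ has no proper Peirce decomposition. This holds for every commutative or anticommutative $\cS$ (Theorem \ref{th:ordinary}).
\item The description of fine gradings in \cite{CE} extends to all groups, still in finite dimension over an algebraically closed field (Theorems \ref{th:fine1} and \ref{th:fine2}).
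\end{itemize}
In general $\cB$ is not itself one of the simple ideals, which have the form $\cZ\eps\otimes_\KK\cB$ for idempotents $\eps$. Some change of this kind is unavoidable: Example \ref{ex:Q8} gives an eight-dimensional graded-simple semisimple algebra which is not a cocycle twisted loop algebra of any simple algebra. Algebras that are neither semisimple nor finite-dimensional are not classified here.

Several tools are adapted from the associative theory. Our covering algebra is the smash product of \cite{CM}, and our twisted centroid is a nonassociative version of Davydov's full centre \cite[Proposition 6.3]{Dav2}. For finite groups and algebraically closed fields of characteristic $0$, the algebras $\cZ$ appear in \cite[Theorem 3.5.1]{Dav1}. The use of elements of minimal support in an ideal is standard, as in \cite{Jes,NO}.

Section 2 introduces coverings and the twisted centroid. Section 3 deals with the generalized loop algebras and their ideals. The classification up to isomorphism is proved in Section 4, and fine gradings are the subject of Section 5.

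\section{Background on gradings}

The ground field $\FF$ and all groups are arbitrary unless otherwise stated. Neutral elements are denoted by $e$.

\subsection{Brandt gradings}
We need gradings by the Brandt groupoids $I\times H\times I$.

\begin{df}
Let $I$ be a set and $H$ a group. An \emph{$(I,H)$-grading}, or \emph{Brandt grading}, on an algebra $\cA$ is a decomposition $\cA=\bigoplus_{i,j\in I,\,h\in H}\cA_{i,h,j}$ with
\[
\cA_{i,h,j}\cA_{j,h',l}\subseteq\cA_{i,hh',l},\qquad \cA_{i,h,j}\cA_{j',h',l}=0\quad\text{if }j\ne j'.
\]
Indices that occur in no nonzero component are always discarded. If $H$ is trivial we speak of a \emph{Peirce decomposition}, which is \emph{proper} if $|I|\geq2$.
\end{df}

For $|I|=1$ this is an ordinary $H$-grading. We put $\cA_h=\bigoplus_{i,j}\cA_{i,h,j}$, and write $p_ix$ and $xp_j$ for the parts of $x$ with left index $i$ and with right index $j$. The algebra is \emph{graded-simple} if $\cA^2\neq0$ and its only graded ideals are $0$ and $\cA$. In that case $\cA^2=\cA$.

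If $H$ is a subgroup of $G$ and $\bg=(g_i)_{i\in I}$ is a family in $G$, we denote by $\cA^\bg$ the $G$-graded algebra obtained by giving $\cA_{i,h,j}$ the degree $g_i^{-1}hg_j$.

\begin{lemma}\label{le:Peirce}
Let $\cA$ be $(I,H)$-graded. For any ideal $\cJ$, the subspace $\cJ^+=\sum_{i,j}p_i\cJ p_j$ is an ideal, and $\cA(\cJ^+\cA)\subseteq\cJ$. If $\cA$ is graded-simple, then so is $\cA^\bg$, and $p_i\cA\neq0$ for all $i$.
\end{lemma}
\begin{proof}
The first assertion follows from $y(p_ixp_j)=((yp_i)x)p_j$, $(p_ixp_j)y'=p_i(x(p_jy'))$ and $y((p_ixp_j)y')=(yp_i)(x(p_jy'))$. Let $\cA$ be graded-simple. If $\cJ\neq0$ is a graded ideal of $\cA^\bg$, then $\cJ^+$ is $(I,H)$-graded, so $\cJ\supseteq\cA(\cA\cA)=\cA$. If $p_i\cA=0$, then $\cA p_i$ is a nonzero graded ideal with $(\cA p_i)\cA=0$, which is impossible.
\end{proof}

\subsection{Coverings and the twisted centroid}
The \emph{covering} of an $(I,H)$-graded algebra $\cA$ is the direct sum $\tA=\bigoplus_{a\in H}(a,\cA)$ of copies of $\cA$, with multiplication given for $x\in\cA_h$ by
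\[
(a,x)(ah,y)=(a,xy),\qquad (a,x)(b,y)=0\quad\text{if }b\neq ah.
\]
The elements $(a,x)$ with $x\in\cA_{i,h,j}$, and the ideals spanned by such elements, are called \emph{homogeneous}. The group $H$ acts by the automorphisms $g(a,x)=(ga,x)$. If $\cA$ is graded-simple, then $\tA^2=\tA$, and the only $H$-stable homogeneous ideals are $0$ and $\tA$.

\begin{df}
For $t\in H$, let $Z_t(\cA)$ be the space of families $c=(c_a)_{a\in H}$ of linear endomorphisms of $\cA$ such that $c_a(\cA_{i,h,j})\subseteq\cA_{i,a^{-1}tah,j}$ and
\begin{equation}\label{eq:centroid}
c_a(xy)=c_a(x)y=x\,c_{ah}(y)\qquad(x\in\cA_h,\ y\in\cA).
\end{equation}
The \emph{twisted centroid} is the $H$-graded associative algebra $Z(\cA)=\bigoplus_tZ_t(\cA)$, with $(cd)_a=c_ad_a$.
\end{df}

The group $H$ acts on $Z(\cA)$ by $(g\cdot c)_a=c_{g^{-1}a}$, and $g\cdot Z_t(\cA)=Z_{gtg^{-1}}(\cA)$. The algebra $Z(\cA)$ acts faithfully on $\tA$ by $c(a,x)=(a,c_a(x))$. As an operator, $g\cdot c$ is $gcg^{-1}$, and \eqref{eq:centroid} reads
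\begin{equation}\label{eq:cover}
c(XY)=c(X)(tY)=Xc(Y)\qquad(c\in Z_t(\cA),\ X,Y\in\tA).
\end{equation}
In particular, the kernel of any $c\in Z_t(\cA)$ is a homogeneous ideal of $\tA$.

\begin{lemma}\label{le:basic}
Let $\cA$ be $(I,H)$-graded-simple.
\begin{enumerate}
\item $cd=(t\cdot d)c$ for $c\in Z_t(\cA)$ and $d\in Z(\cA)$. Thus $Z_e(\cA)$ is central in $Z(\cA)$.
\item Suppose that $H$ permutes a nonempty set of nonzero homogeneous ideals $\cQ$ of $\tA$, any two of which have zero intersection. Then $\tA$ is their direct sum, and the projections belong to $Z_e(\cA)$. Each $\cQ$ is stable under $Z(\cA)$, and $Z_t(\cA)\cQ=0$ unless $t\cQ=\cQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in\cA_h$ we have $c_a(x)\in\cA_{a^{-1}tah}$, so $c_ad_a(xy)=c_a(x)d_{ah}(y)=d_{t^{-1}a}c_a(xy)$. This proves (1).

In (2), the sum of the ideals is $H$-stable, so it is $\tA$. Distinct members annihilate each other. Hence the intersection of one with the sum of the others lies in the two-sided annihilator of $\tA$, which is a proper $H$-stable homogeneous ideal and so is zero. Thus the sum is direct, the projections satisfy \eqref{eq:cover} with $t=e$, and $\cQ^2=\cQ$. Now \eqref{eq:cover} gives $Z_t(\cA)\cQ\subseteq\cQ\cap t\cQ$.
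\end{proof}

\section{Loop algebras}

We begin with the objects that take the place of graded fields.

\begin{df}
An \emph{$H$-field} is a finite-dimensional unital associative $H$-graded algebra $\cZ\neq0$, whose nonzero homogeneous elements are invertible, together with an action of $H$ by automorphisms such that
\[
h\cdot\cZ_t=\cZ_{hth^{-1}},\qquad zz'=(t\cdot z')z\quad(z\in\cZ_t,\ z'\in\cZ).
\]
We always write $\KK=\cZ_e$, $N=\{t\mid\cZ_t\neq0\}$ and $\oH=H/N$.
\end{df}

Here $\KK$ is a finite field extension of $\FF$ contained in the centre of $\cZ$, $N$ is a finite normal subgroup of $H$, and $\cZ$ is a twisted group algebra $\KK^\sigma N$. An element $t\in N$ acts as conjugation by any nonzero element of $\cZ_t$. Therefore $H$-stable right ideals are two-sided, the algebra of invariants $\cZ^H$ is central, and $\KK$ is an $\oH$-field concentrated in degree $e$.

\begin{df}
A \emph{$\cZ$-algebra} is an $(I,H)$-graded algebra $\cA\neq0$ which is a unital left module for the $\FF$-algebra $\cZ$, with $\cZ_t\cA_{i,h,j}\subseteq\cA_{i,th,j}$ and
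\begin{equation}\label{eq:Zalg}
(zx)y=z(xy),\qquad x(zy)=(h\cdot z)(xy)\qquad(x\in\cA_h,\ y\in\cA,\ z\in\cZ).
\end{equation}
The map $z\mapsto(a^{-1}\cdot z)_{a\in H}$ is then a graded $H$-equivariant embedding of $\cZ$ in $Z(\cA)$. If it is onto, $\cA$ is \emph{central over $\cZ$}.
\end{df}

A $\cZ$-algebra is a free $\cZ$-module, and every nonzero homogeneous element belongs to a homogeneous basis. Hence $\fa\mapsto\fa\cA$ is an injective map from the $H$-stable ideals of $\cZ$ to the ideals of $\cA$.

\begin{remark}\label{re:idempotents}
The rule $xz=(h\cdot z)x$, for $x\in\cA_h$, makes $\cA$ a $\cZ$-bimodule, and \eqref{eq:Zalg} gives $(xz)y=x(zy)$ and $(xy)z=x(yz)$. So if $\fa$ is an $H$-stable ideal and $1=d_1+d_2$ with nonzero idempotents $d_1,d_2\in\cZ/\fa$, the subspaces $d_\mu(\cA/\fa\cA)d_\nu$ form a Peirce decomposition. It is proper, as $\cA/\fa\cA$ is free over $\cZ/\fa$.
\end{remark}

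For each $H$-field $\cZ$ choose a section $s:\oH\to H$ with $s(e)=e$, and nonzero elements $u(\alpha,\beta)\in\cZ_{s(\alpha)s(\beta)s(\alpha\beta)^{-1}}$ with $u(\alpha,e)=u(e,\beta)=1$. Any such choice will do. The term $\KK$-algebra is understood in the above sense, for the $\oH$-field $\KK$.

\begin{df}
The \emph{loop algebra} of an $(I,\oH)$-graded $\KK$-algebra $\cB$ is $L_\cZ(\cB)=\cZ\otimes_\KK\cB$, with multiplication
\[
(z\otimes x)(z'\otimes y)=z\,(s(\alpha)\cdot z')\,u(\alpha,\beta)\otimes xy\qquad(x\in\cB_\alpha,\ y\in\cB_\beta),
\]
and with $\cZ_n\otimes\cB_{i,\alpha,j}$ in degree $(i,ns(\alpha),j)$. We call $\cB$ its \emph{core}.
\end{df}

\begin{example}\label{ex:ordinary}
Let $\pi:H\to H/N$ be the projection, for a finite normal subgroup $N$, and let $H$ act on $\cZ=\FF N$ by conjugation. With $u(\alpha,\beta)=s(\alpha)s(\beta)s(\alpha\beta)^{-1}$ and $|I|=1$ we obtain the \emph{ordinary loop algebra} $L_\pi(\cB)=\bigoplus_{h\in H}\cB_{\pi(h)}\otimes h$. On the other hand, if $H=N$, $\cZ=\FF^\sigma N$, and $\cB=M_n(\FF)$ has its usual Peirce decomposition, then $L_\cZ(\cB)^\bg$ is the graded matrix algebra $M_n(\FF^\sigma N)$ of \cite{BZS}.
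\end{example}

\begin{proposition}\label{pr:loop}
Up to $\cZ$-linear graded isomorphism, the $\cZ$-algebras are exactly the loop algebras $L_\cZ(\cB)$. Moreover, $L_\cZ(\cB)$ is graded-simple if and only if $\cB$ is.
\end{proposition}
\begin{proof}
The identities \eqref{eq:Zalg} hold in $L_\cZ(\cB)$ because $z(s(\alpha)\cdot z')=(ns(\alpha)\cdot z')z$ for $z\in\cZ_n$. Conversely, given a $\cZ$-algebra $\cA$, put
\begin{equation}\label{eq:core}
\cB_{i,\alpha,j}=\cA_{i,s(\alpha),j},\qquad x\circ y=u(\alpha,\beta)^{-1}(xy)\quad(x\in\cB_\alpha,\ y\in\cB_\beta).
\end{equation}
By \eqref{eq:Zalg}, this is a $\KK$-algebra and $z\otimes x\mapsto zx$ is an isomorphism $L_\cZ(\cB)\to\cA$.

The graded ideals of $\cA$ which are $\cZ$-submodules correspond to the graded ideals of $\cB$ which are $\KK$-subspaces. Graded-simplicity can be tested on these ideals. Indeed, $\cA^2$ is one of them, and for any graded ideal $\cJ$, so is $\cZ\cJ$, with $\cA(\cZ\cJ)\subseteq\cA\cJ\subseteq\cJ$. The same applies to $\cB$.
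\end{proof}

In the next proof, elements of minimal support in an ideal give elements of the twisted centroid which at first are defined only on an ideal of the covering. The main point is to show that they are defined everywhere.

\begin{theorem}\label{th:ideals}
Let $\cA$ be a finite-dimensional graded-simple $\cZ$-algebra which is central over $\cZ$. Then $\fa\mapsto\fa\cA$ is a lattice isomorphism from the $H$-stable ideals of $\cZ$ onto the ideals, graded or not, of $\cA$.
\end{theorem}
\begin{proof}
Only surjectivity remains to be proved. It suffices to treat ideals with $\cJ=\cJ^+$: for a general $\cJ$ we then get $\cJ^+=\fa\cA=\cA(\cJ^+\cA)\subseteq\cJ\subseteq\cJ^+$ by Lemma \ref{le:Peirce}.

So let $\cJ=\cJ^+$ and put $\fa=\{z\in\cZ\mid(h\cdot z)\cA\subseteq\cJ\text{ for all }h\in H\}$. This is an $H$-stable right ideal, hence an ideal. Suppose that $\cJ\neq\fa\cA$, and let $\ell$ be the least number of nonzero homogeneous components of an element of $\cJ\setminus\fa\cA$. As $\cJ=\cJ^+$, this minimum is attained in some $p_i\cA p_j$.

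Let $T\subseteq H$ be a set of $\ell$ elements containing $e$. By a \emph{$T$-tuple at $a\in H$} we mean a family $(x_t)_{t\in T}$ such that, for some $i,h,j$,
\[
x_t\in\cA_{i,a^{-1}tah,j}\quad(t\in T),\qquad\sum_tx_t\in\cJ.
\]
Call $T$ \emph{critical} if some $T$-tuple has its sum outside $\fa\cA$. Critical sets exist. They are permuted by conjugation, since a $T$-tuple at $a$ is a $gTg^{-1}$-tuple at $ga$.

\emph{Step 1. If $T$ is critical, any $T$-tuple with sum in $\fa\cA$ is zero.}
Let $(y_t)$ be such a tuple at $b$, and assume $y_{t_0}\neq0$. Include $y_{t_0}$ in a homogeneous $\cZ$-basis. Its coefficient in $\sum y_t$ is an element $z=\sum_{t\in T}z_t$ of $\fa$, with $z_t\in\cZ_{b^{-1}tt_0^{-1}b}$ and $z_{t_0}=1$. Take a $T$-tuple $(x_t)$ at $a$ with sum outside $\fa\cA$. Then $\sum_t x_t-(a^{-1}b\cdot z)x_{t_0}$ lies in $\cJ\setminus\fa\cA$, and its components have degrees $(i,a^{-1}tah,j)$ with $t\in T\setminus\{t_0\}$. This contradicts the choice of $\ell$.

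In particular, for critical $T$, a $T$-tuple with one zero entry is zero.

\emph{Step 2. For some critical $T$, every homogeneous element is the entry $x_e$ of a $T$-tuple at every $a$.}
For critical $T$, let $\cP_T\neq0$ be the span of the elements $(a,x_e)\in\tA$, where $(x_t)$ is a $T$-tuple at $a$. If $y\in\cA_{i',h',j'}$, then $(x_ty)$ is a $T$-tuple at $a$, and $(yx_t)$ is a $T$-tuple at $ah'^{-1}$. Hence $\cP_T$ is a homogeneous ideal. Also $g\cP_T=\cP_{gTg^{-1}}$.

If $0\neq x\in\cA_{i,h,j}$ and $(a,x)\in\cP_T$, then Step 1 gives $T\subseteq\{t\mid\cA_{i,a^{-1}tah,j}\neq0\}$. So $(a,x)$ lies in $\cP_T$ for at most $2^{\dim\cA}$ critical sets $T$. We may therefore choose a family $\fT$ of critical sets, of largest cardinality, with $\cP_\fT=\bigcap_{T\in\fT}\cP_T\neq0$. By maximality, distinct translates of $\cP_\fT$ have zero intersection. By Lemma \ref{le:basic}, the projection onto $\cP_\fT$ lies in the field $Z_e(\cA)=\KK$. Thus $\cP_T=\tA$ for all $T\in\fT$.

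\emph{Step 3.} Fix such a $T$. By Steps 1 and 2, the $T$-tuples at $a$ define linear maps $c^t_a:x_e\mapsto x_t$ on the whole of $\cA$. The rules for multiplying tuples in Step 2 are exactly \eqref{eq:centroid}, so $c^t\in Z_t(\cA)=\cZ_t$. Put $z=\sum_{t\in T}c^t$. The sum of a $T$-tuple at $a$ is $(a^{-1}\cdot z)x_e$. Hence $z\in\fa$ and all these sums lie in $\fa\cA$, although $T$ is critical. This contradiction ends the proof.
\end{proof}

To compare our construction with the one in \cite{Eld}, define $\omega:\oH^3\to\KK^\times$ by
\[
u(\alpha,\beta)u(\alpha\beta,\gamma)=\omega(\alpha,\beta,\gamma)\,\bigl(s(\alpha)\cdot u(\beta,\gamma)\bigr)u(\alpha,\beta\gamma).
\]
This is the usual $3$-cocycle of the crossed module over $H$ formed by the nonzero homogeneous elements of $\cZ$ \cite[\S IV.5]{Brown}. If its class in $H^3(\oH,\KK^\times)$ vanishes, we can rescale $u$ to get $\omega=1$. In that case $\cD=\bigoplus_\alpha\cZ v_\alpha$, with $(zv_\alpha)(z'v_\beta)=z(s(\alpha)\cdot z')u(\alpha,\beta)v_{\alpha\beta}$ and $\deg v_\alpha=s(\alpha)$, is an associative $H$-graded-division algebra. Conjugation by a nonzero element of $\cD_h$ acts on $\cZ$ as $h$ does, and
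\begin{equation}\label{eq:twisted}
L_\cZ(\cB)=\bigoplus_{h\in H}\cD_h\otimes_\KK\cB_{hN},\qquad(w\otimes x)(w'\otimes y)=ww'\otimes xy.
\end{equation}
For $\KK=\FF$ and $|I|=1$, this is $L_\pi(\cB)$ twisted by a $2$-cocycle of $H$.

\begin{proposition}\label{pr:untwisted}
Assume that $\omega=1$ and that $\cB$ is graded-simple. Then $\cA=L_\cZ(\cB)$ is central over $\cZ$ if and only if $\cB$ is central over $\KK$. If this holds and $\dim\cB<\infty$, then $\cB$ is simple.
\end{proposition}
\begin{proof}
Let $t\in H$. If $t$ acts nontrivially on $\KK$, the relation $kc=ck=(t\cdot k)c$ shows that $Z_t(\cA)$ and $Z_{tN}(\cB)$ are both zero. Otherwise fix $0\neq d\in\cD_t$. It commutes with $\KK$, so $d_a=v^{-1}dv$ does not depend on $0\neq v\in\cD_a$, and $wd_{ah}=d_aw$ for $w\in\cD_h$. By \eqref{eq:twisted}, the formula
\[
\hat c_a(w\otimes x)=d_aw\otimes c_{aN}(x)
\]
defines an injective map $c\mapsto\hat c$ from $Z_{tN}(\cB)$ to $Z_t(\cA)$.

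This map is onto. Indeed, any $\hat c\in Z_t(\cA)$ commutes with $\KK$, so $\hat c_a(w\otimes x)=d_aw\otimes c_{a,h}(x)$ for all $w\in\cD_h$, with certain maps $c_{a,h}$. For $z\in\cZ_n$, the relations $\hat cz=(t\cdot z)\hat c$ and $z\hat c=(n\cdot\hat c)z$ show, respectively, that $c_{a,h}$ depends on $h$ and on $a$ only modulo $N$. The identities \eqref{eq:centroid} then pass from $\hat c$ to $c$. For $t\in N$ our bijection carries $\KK$ onto $\cZ_t$, which proves the equivalence. The last assertion is Theorem \ref{th:ideals} for $\cB$ over $\KK$.
\end{proof}

\section{Classification up to isomorphism}

Fix a group $G$. A \emph{datum} $\fD=(H,\cZ,\cB,\bg)$ consists of a subgroup $H$ of $G$, an $H$-field $\cZ$, an $(I,\oH)$-graded-simple $\KK$-algebra $\cB$, and a family $\bg=(g_i)_{i\in I}$ with pairwise distinct cosets $Hg_i$. By Proposition \ref{pr:loop} and Lemma \ref{le:Peirce}, the algebra
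\[
\cA(\fD)=L_\cZ(\cB)^\bg
\]
is $G$-graded-simple. In the covering of $\cA=\cA(\fD)$, the elements $(hg_i,x)$ with $h\in H$ and $x\in p_i\cA$ span a homogeneous ideal $\cP(\fD)$. It is a copy of the covering of $L_\cZ(\cB)$, and $\tA=\bigoplus_{\gamma H\in G/H}\gamma\cP(\fD)$. By Lemma \ref{le:basic}, restriction to $\cP(\fD)$ gives an $H$-equivariant homomorphism
\[
\rho_\fD:Z(\cA)\longrightarrow Z(L_\cZ(\cB)).
\]
It is surjective, since operators can be extended by zero on the other summands.

A subalgebra $\cR$ of $Z(\cA)$ is said to act \emph{locally finitely} if $\dim\cR X<\infty$ for all $X\in\tA$. This is automatic if $\dim\cA<\infty$.

\begin{proposition}\label{pr:datum}
Let $\cA$ be $G$-graded-simple, and let $\cR$ be a $G$-stable graded unital subalgebra of $Z(\cA)$ acting locally finitely. For a maximal ideal $\fp$ of $\cR_e$, put $\tA(\fp)=\{X\in\tA\mid\fp X=0\}$. Then $\tA=\bigoplus_\fp\tA(\fp)$, and $G$ permutes the nonzero summands transitively. For each of them there is a datum $\fD$ with $\cA=\cA(\fD)$, $\cP(\fD)=\tA(\fp)$ and $\rho_\fD(\cR)=\cZ$, in which $H$ is the stabilizer of $\fp$.
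\end{proposition}
\begin{proof}
The $\tA(\fp)$ are homogeneous ideals. Their sum is direct and $G$-stable. It is nonzero, because a nonzero finite-dimensional module for the commutative algebra $\cR_e$ has a simple submodule. This gives the first assertion. Fix $\cP=\tA(\fp)\neq0$, with stabilizer $H$. Summing translates, we see that $\cP$ has no $H$-stable homogeneous ideals other than $0$ and $\cP$.

Let $\cZ$ be the algebra of restrictions to $\cP$ of the elements of $\cR$. By Lemma \ref{le:basic} it is $H$-graded, and $\cZ_e=\cR_e/\fp$ is a field. Let $c\in\cZ_t$. If $t$ has finite order, a power of $c$ lies in $\cZ_e$, so $c$ is invertible or nilpotent. If $t$ has infinite order and $X$ is homogeneous, the elements $c^nX$ have distinct degrees and span a finite-dimensional space, so $c$ is locally nilpotent. Thus the noninvertible homogeneous elements form an $H$-stable semigroup of locally nilpotent operators. By Levitzki's theorem, a semigroup of nilpotent operators on a nonzero finite-dimensional space, here $\cZ X$, has a nonzero common kernel. The common kernel in $\cP$ is then a nonzero $H$-stable homogeneous ideal, so it is $\cP$. Hence every nonzero homogeneous element of $\cZ$ is invertible. Moreover, $\cZ\cong\cZ X$ as a module for homogeneous $0\neq X\in\cP$, so $\cZ$ is an $H$-field.

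Write $\cP=\bigoplus_a(a,\cP^a)$, and let the $g_i$ represent the right cosets of $H$. Then $\cP^{ha}=\cP^a$ for $h\in H$, and $\cA=\bigoplus_i\cP^{g_i}$. Define
\[
\cA_{i,h,j}=\cP^{g_i}\cap\cA_{g_i^{-1}hg_j},\qquad(c|_\cP)\,x=c_{g_i}(x)\quad(c\in\cR,\ x\in\cP^{g_i}).
\]
For $x\in\cA_{i,h,j}$ and $y\in\cA_{j',h',l}$ we have $(g_i,xy)=(g_i,x)(hg_j,y)$. The first factor lies in $\cP$. The second lies in $\cP$ if $j=j'$, and in a different translate otherwise. So we get an $(I,H)$-grading. For $j=j'$, \eqref{eq:centroid} gives $x\,c_{g_j}(y)=c_{h^{-1}g_i}(xy)=(h\cdot c)_{g_i}(xy)$, and \eqref{eq:Zalg} follows. Now apply Proposition \ref{pr:loop}.
\end{proof}

\begin{remark}\label{re:Brandt}
The same proof works for an $(I_0,G)$-graded-simple algebra. One takes pairs $(i_0,i)$, with $i_0\in I_0$, as indices, and intersects $\cA_{i,h,j}$ with $p_{i_0}\cA p_{j_0}$. If $\cR=Z(\cA)$, extension by zero shows again that the resulting $\cZ$-algebra is central over $\cZ$.
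\end{remark}

In infinite dimension we use only part of the twisted centroid. If $\eps$ belongs to the centroid of a $G$-graded algebra $\cA$ and $t\in G$, let $\eps^{[t]}_a(x)$ be the component of degree $a^{-1}tag$ of $\eps(x)$, for $x\in\cA_g$. Comparing components in $\eps(xy)=\eps(x)y=x\eps(y)$ gives $\eps^{[t]}\in Z_t(\cA)$. Clearly $g\cdot\eps^{[t]}=\eps^{[gtg^{-1}]}$.

\begin{lemma}\label{le:finite}
Let $\cA$ be semisimple and $G$-graded-simple, and let $\eps_1,\dots,\eps_r$ be the projections onto its simple ideals. The algebra $\cR$ generated by all the $\eps_m^{[t]}$ acts locally finitely.
\end{lemma}
\begin{proof}
The invariants $\EE=Z_e(\cA)^G$ form a field, by graded-simplicity. The algebra $\cA$ is an algebra over $\EE$ in the usual sense, and $Z(\cA)$ acts $\EE$-linearly. We first prove that $\EE\cR$ acts locally finitely over $\EE$.

For a finite set $T\subseteq G$, let $\cQ_T$ be the common kernel of the $\eps_m^{[t]}$ with $t\notin T$. Every homogeneous element lies in some $\cQ_T$, and $\cQ_T\cap\cQ_{T'}=\cQ_{T\cap T'}$. Choose $T$ minimal with $\cQ=\cQ_T\neq0$. By Lemma \ref{le:basic}, $\tA$ is the direct sum of the distinct translates of $\cQ$, and $T$ is contained in the stabilizer of $\cQ$, which is the normalizer $G_1$ of $T$. Let $\cR'$ be the restriction of $\EE\cR$ to $\cQ$. It is generated over $\EE$ by the finite $G_1$-stable set of restrictions of the $\eps_m^{[t]}$, $t\in T$. We must show that $\dim_\EE\cR'<\infty$.

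The group $\langle T\rangle$ has centre of finite index, so its commutator subgroup is finite by Schur's theorem. If $t\in T$ had infinite order, some homomorphism $\langle T\rangle\to\ZZ$ would not vanish on $t$. This would give a $\ZZ$-grading on $\cR'$. Each $\sum_{t'\in T}\eps_m^{[t']}$ is a central idempotent of $\cR'$, and central idempotents of a $\ZZ$-graded ring have degree $0$. So all the $\eps_m^{[t]}$ would vanish on $\cQ$, against the minimality of $T$. Thus every $t\in T$ has finite order.

The group $G_1$ acts on $\cR'$ through a finite quotient. Its invariants in the commutative algebra $\cR'_e$ extend to $G$-invariant operators on $\tA$, so they lie in $\EE$. Hence $\cR'_e$ is algebraic over $\EE$, and so is each generator of $\cR'$. The relation $cd=(t\cdot d)c$ lets us move all occurrences of a generator $c$ in a word to its right end, without changing the length. It follows that every sufficiently long word is an $\EE$-linear combination of shorter ones, so $\dim_\EE\cR'<\infty$.

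By Proposition \ref{pr:datum} over $\EE$, $\tA$ is a direct sum of ideals on each of which $\EE\cR$ acts through a twisted group algebra $\KK^\sigma N$, with $N$ finite. After extending scalars to an algebraic closure of $\KK$, we may take $\sigma$ with values in the roots of unity. The central idempotents then lie in $\overline\FF^\sigma N$, where $\overline\FF$ is the algebraic closure of $\FF$, and hence in $\FF_1^\sigma N$ for a finite extension $\FF_1/\FF$. So their homogeneous components generate a finite-dimensional $\FF$-algebra, which contains the image of $\cR$.
\end{proof}

These two choices of $\cR$ lead to two normal forms.

\begin{df}
A datum $(H,\cZ,\cB,\bg)$ is \emph{central} if $\dim\cB<\infty$ and $L_\cZ(\cB)$ is central over $\cZ$. It is \emph{reduced} if $\cZ$ is semisimple and the primitive idempotents $\eps_1,\dots,\eps_r$ of $\cZ^H$ satisfy:
\begin{itemize}
\item[(R1)] the ideals $\cZ\eps_m\otimes_\KK\cB$ of $L_\cZ(\cB)$ are simple algebras;
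\item[(R2)] the homogeneous components of the $\eps_m$ generate the $\FF$-algebra $\cZ$;
\item[(R3)] $H$ contains every $\gamma\in G$ for which some automorphism of $\cZ$ fixes all the $\eps_m$ and maps $\cZ_t$ onto $\cZ_{\gamma t\gamma^{-1}}$ for all $t\in G$.
\end{itemize}
\end{df}

Two data $\fD$ and $\fD'$ are \emph{equivalent} if there exist:
\begin{itemize}
\item an element $\gamma\in G$, a bijection $i\mapsto i'$ from $I$ to $I'$, and elements $h_i\in H$, with $H'=\gamma H\gamma^{-1}$ and $g'_{i'}=\gamma h_ig_i$;
\item an algebra isomorphism $\theta:\cZ\to\cZ'$ with $\theta(\cZ_t)=\cZ'_{\gamma t\gamma^{-1}}$ and $\theta(h\cdot z)=\gamma h\gamma^{-1}\cdot\theta(z)$;
\item an algebra isomorphism $\varphi:L_\cZ(\cB)\to L_{\cZ'}(\cB')$ which takes degree $(i,h,j)$ to degree $(i',\gamma h_ihh_j^{-1}\gamma^{-1},j')$, with $\varphi(zx)=\theta(h_i\cdot z)\varphi(x)$ whenever $x=p_ix$.
\end{itemize}
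The last item is a condition on the cores. For $\delta=(i,\alpha,j)$, write $\gamma h_is(\alpha)h_j^{-1}\gamma^{-1}=n_\delta s'(\alpha')$ with $n_\delta\in N'$, and fix $0\neq w_\delta\in\cZ'_{n_\delta}$. Then $\varphi$ has the form $z\otimes x\mapsto\theta(h_i\cdot z)w_\delta\otimes\psi(x)$, for bijections $\psi:\cB_\delta\to\cB'_{i',\alpha',j'}$ which are semilinear for $k\mapsto\theta(h_i\cdot k)$. Such a map is multiplicative exactly when, for $x\in\cB_\delta$ and $y\in\cB_\eta$ with $\eta=(j,\beta,l)$,
\[
\psi(xy)=\kappa\,\psi(x)\psi(y),\qquad
\kappa=\bigl(\theta(h_i\cdot u(\alpha,\beta))\,w_{\delta\eta}\bigr)^{-1}w_\delta\,(s'(\alpha')\cdot w_\eta)\,u'(\alpha',\beta'),
\]
where $\delta\eta=(i,\alpha\beta,l)$. Thus $\cB'$ is $\cB$ with its degrees relabelled and its product rescaled by scalars $\kappa\in\KK'^\times$ that do not depend on $\cB$.

\begin{theorem}\label{th:main}
Let $G$ be any group and $\FF$ any field.
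\begin{enumerate}
\item A semisimple $G$-graded algebra is, in a unique way, a finite direct sum of graded-simple graded ideals.
\item Up to isomorphism, the semisimple $G$-graded-simple algebras, of any dimension, are exactly the $\cA(\fD)$ with $\fD$ reduced.
\item Up to isomorphism, the finite-dimensional $G$-graded-simple algebras are exactly the $\cA(\fD)$ with $\fD$ central.
\item If $\fD$ and $\fD'$ are both reduced or both central, then $\cA(\fD)$ and $\cA(\fD')$ are isomorphic as $G$-graded algebras if and only if $\fD$ and $\fD'$ are equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
The argument of \cite[Theorem 4.1]{CE} proves (1) for all groups: any ideal is a sum of simple ideals, and the complement of a graded ideal is its two-sided annihilator, which is graded. Part (3) is Proposition \ref{pr:datum} with $\cR=Z(\cA)$.

For (2), $\cA(\fD)$ is semisimple by (R1). Conversely, apply Proposition \ref{pr:datum} to the algebra $\cR$ of Lemma \ref{le:finite}, and write $\rho=\rho_\fD|_\cR$. The element $\sum_t\rho(\eps_m^{[t]})$ of $\cZ^H$ acts on $\cA$ as $\eps_m$, and we identify the two. Since $\fa\mapsto\fa\cA$ is injective, every $H$-stable ideal of $\cZ$ is a sum of some of the $\cZ\eps_m$. Hence $\cZ$ has zero radical, the $\eps_m$ are the primitive idempotents of $\cZ^H$, and (R1) and (R2) hold. If $\gamma$ and an automorphism $\theta$ are as in (R3), then $\theta\rho(c)=\rho(\gamma\cdot c)$ for the generators of $\cR$, and so for all $c\in\cR$. Thus $\gamma$ stabilizes $\fp=\cR_e\cap\ker\rho$, that is, $\gamma\in H$.

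For (4), the map $\varphi$ in an equivalence is a $G$-graded isomorphism. To prove the converse, let $\cA=\cA(\fD)$. Take $\cR=Z(\cA)$ in the central case, and $\cR$ as in Lemma \ref{le:finite} in the reduced case, and put $\rho=\rho_\fD|_\cR$. In the reduced case $\rho(\eps_m^{[t]})$ is the component of degree $t$ of $\eps_m\in\cZ$. So $\rho(\cR)=\cZ$ in both cases, $\fp=\cR_e\cap\ker\rho$ is a maximal ideal, and $\tA(\fp)$ is a sum of translates of $\cP=\cP(\fD)$ which includes $\cP$.

We claim that $\tA(\fp)=\cP$. In the central case this holds because the projection onto $\cP$ lies in $\cR_e$. In the reduced case, let $\gamma\cP\subseteq\tA(\fp)$. By Proposition \ref{pr:datum}, $\cR$ acts on $\tA(\fp)$ through a graded-division algebra, so $\cP$ and $\gamma\cP$ have the same annihilator in $\cR$. Then $\gamma$ stabilizes $\ker\rho$ and induces an automorphism of $\cZ$ as in (R3). Hence $\gamma\in H$, which proves the claim.

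Now let $\varphi:\cA(\fD)\to\cA(\fD')$ be a $G$-graded isomorphism. It induces an isomorphism $\tilde\varphi$ of the coverings, which conjugates $\cR$ onto the corresponding algebra for $\fD'$. By the claim and Proposition \ref{pr:datum}, $\gamma\tilde\varphi(\cP)=\cP(\fD')$ for some $\gamma\in G$. Therefore $H'=\gamma H\gamma^{-1}$, and conjugation by $\gamma\tilde\varphi$ gives $\theta$. Since $p_i\cA\neq0$ for all $i$, looking at $\gamma\tilde\varphi(g_i,p_i\cA)$ gives a bijection $i\mapsto i'$ with $\varphi(p_i\cA)=p_{i'}\cA(\fD')$ and $g'_{i'}=\gamma h_ig_i$ for some $h_i\in H$. The condition on degrees follows, as $\varphi$ preserves $G$-degrees. Finally, $z'\in\cZ'$ acts on the copy of $p_{i'}\cA(\fD')$ indexed by $\gamma g_i$ as $\gamma h_i\gamma^{-1}\cdot z'$. Hence $\varphi(zx)=\theta(h_i\cdot z)\varphi(x)$ for $x\in p_i\cA$.
\end{proof}

\begin{remark}
Let $G$ be abelian, $\FF$ algebraically closed and $\fD$ reduced. By (R2), $H$ acts trivially on $\cZ$, so $\cZ$ is commutative and $\cZ\cong\FF N$. By (R3), $H=G$, so $|I|=1$. With the choices in Example \ref{ex:ordinary}, $\cB$ is one of the simple algebras in (R1), and we recover the loop algebras of \cite[Theorem 4.1]{CE}.
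\end{remark}

\begin{corollary}\label{co:Maschke}
Let $\cA$ be a finite-dimensional $G$-graded-simple algebra, and let $\cZ=\KK^\sigma N$ come from a central datum for $\cA$.
\begin{enumerate}
\item $\cA$ is semisimple if and only if $\cZ$ is. This holds if $\chr\FF$ does not divide $|N|$ and, for perfect $\FF$, only then. In particular, $\cA$ is semisimple if $\chr\FF=0$.
\item If $G$ is torsion-free, then $\cA$ is simple.
\item $\cA$ is simple if and only if its centroid is a field.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\cZ$ is semisimple, then so is $\cA$, by Theorem \ref{th:ideals}. Otherwise the last nonzero power $\fa$ of the radical of $\cZ$ gives a nonzero ideal $\fa\cA$ with zero square. Maschke's theorem applies to $\cZ$ if $\chr\FF\nmid|N|$. Suppose that $\FF$ is perfect of characteristic $q$ and that $N$ has a subgroup $C$ of order $q$. Then $\KK^\sigma C\cong\KK C$ is not semisimple. It is a bimodule direct summand of $\cZ$, and $\cZ$ is free over it, so $\cZ$ is not semisimple either. This proves (1). In (2) we have $\cZ=\KK$.

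For (3), the centroid of a simple algebra is a field. If $\cA$ is not simple, $\cZ$ has a maximal $H$-stable ideal $\fm\neq0$. Let $\EE$ be the centre of a simple factor of the semisimple algebra $\cZ/\fm$. The stabilizer of this factor acts semilinearly on the $\EE$-space $\operatorname{Hom}_\KK(\EE,\KK)$, through a finite group of automorphisms of $\EE$. By Galois descent there is a nonzero invariant. Composing it with the reduced trace and summing over the $H$-orbit, we get a nonzero $H$-equivariant $\KK$-linear map $f:\cZ\to\KK$ with $f(\fm)=0$. There is a unique $w\in\cZ$ with $f(z)=(wz)_e$ for all $z$. Then $0\neq w\in\cZ^H$ and $w\fm=0$, so $w$ is a nonzero noninvertible element of the centroid.
\end{proof}

We now determine when ordinary loop algebras are enough. Call a simple algebra \emph{Peirce-free} if it has no proper Peirce decomposition. A commutative or anticommutative simple algebra $\cS$ is Peirce-free. Indeed, $\cS_{ij}\cS_{jl}=\cS_{jl}\cS_{ij}\neq0$ forces $i=j=l$, so $\cS=\cS^2$ is the direct sum of the ideals $\cS_{ii}$. A unital simple algebra whose nucleus has no idempotents other than $0$ and $1$, such as a Cayley algebra, is Peirce-free too, since the $p_i1$ are idempotents in the nucleus.

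If $\cS$ is graded by $H/N$ and $\chi:N\to\FF^\times$ is an $H$-invariant character, let $\cS^\chi$ be $\cS$ with the product of $\cS_\alpha$ and $\cS_\beta$ multiplied by $\chi(s(\alpha)s(\beta)s(\alpha\beta)^{-1})$, as in \cite[Definition 6.3.1]{ABFP}.

\begin{theorem}\label{th:ordinary}
Let $\FF$ be algebraically closed and let $\cS$ be a simple algebra.
\begin{enumerate}
\item Assume that $\cS$ is Peirce-free, and is a quotient of a $G$-graded-simple algebra $\cA$ which is semisimple or finite-dimensional. Let $H$ be generated by the support of $\cA$. Then $\cA\cong L_\pi(\cS)$ for a finite normal subgroup $N=\ker\pi$ of $H$ and an $H/N$-grading on $\cS$. If $\cA$ is a direct sum of $r$ Peirce-free simple ideals, then $N$ is central in $H$, $|N|=r$ and $\chr\FF\nmid r$.
\item Let $\cS$ and $\cS'$ be finite-dimensional and Peirce-free, graded by groups $H/N$ and $H'/N'$ which their supports generate, where $H,H'\leq G$ and $N,N'$ are finite. Then $L_\pi(\cS)$ is graded-simple, and it is semisimple if and only if $\chr\FF\nmid|N|$. Moreover, $L_\pi(\cS)\cong L_{\pi'}(\cS')$ as $G$-graded algebras if and only if $H=H'$, $N=N'$, and $\cS'\cong\cS^\chi$ as graded algebras for an $H$-invariant character $\chi$ of $N$.
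\item If $\cS$ is not Peirce-free and $q\neq\chr\FF$ is a prime, then $\cS^q$ has a graded-simple group-grading which is not an ordinary loop algebra of any simple algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Write $\cA=\cA(\fD)$ with $\fD$ reduced or central. By (R1) or Theorem \ref{th:ideals}, $\cS\cong\cA/\fm\cA=(\cZ/\fm)\otimes\cB$ for a maximal stable ideal $\fm$. As $\cS$ is Peirce-free, $|I|=1$, and Remark \ref{re:idempotents} shows that the semisimple algebra $\cZ/\fm$ is $\FF$. The homogeneous elements of $\cZ$ congruent to $1$ modulo $\fm$ form a copy of $N$, stable under the action. So we are in the situation of Example \ref{ex:ordinary}, and with the choice of $u$ made there, the core is isomorphic to $\cS$. It remains to conjugate the subgroup of the datum by the single element of $\bg$, and to shrink it to the subgroup generated by the support. If $\cA$ is a sum of $r$ Peirce-free simple ideals, then $\cZ/\fm=\FF$ for all $\fm$. Hence $\FF N=\cZ=\cZ^H\cong\FF^r$, which gives the last assertion.

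(2) Apply the argument in (1) to a central datum for $\cS$ itself. Here $\fm=0$, so $|I|=1$ and $\cZ=\FF$. As the support generates $H/N$, we get $Z(\cS)=\FF$. By Propositions \ref{pr:loop} and \ref{pr:untwisted}, $\cA=L_\pi(\cS)$ is graded-simple and central over $\FF N$, and Corollary \ref{co:Maschke} gives the criterion for semisimplicity.

A graded isomorphism $\cA\to\cA'=L_{\pi'}(\cS')$ forces $H=H'$, and induces an $H$-equivariant graded isomorphism $\FF N\to\FF N'$. So $N=N'$, and this map is $n\mapsto\chi(n)n$ for an $H$-invariant character $\chi$. It follows that
\[
\cS^\chi\cong\cA\Big/\sum_{n\in N}(n-\chi(n))\cA\cong\cA'\Big/\sum_{n\in N}(n-1)\cA'\cong\cS'.
\]
Conversely, $x\otimes ns(\alpha)\mapsto\chi(n)^{-1}x\otimes ns(\alpha)$ is an isomorphism $L_\pi(\cS^\chi)\to L_\pi(\cS)$.

(3) Merging indices, take a proper Peirce decomposition with $I=\{1,2\}$. Then $\cS_{12}\neq0$, since otherwise $p_2\cS$ would be a nonzero proper ideal. Let $C$ be cyclic of order $q$, let $G$ be the free product of $C$ and an infinite cyclic group $\langle g\rangle$, and put $\bg=(e,g)$. The algebra $(\FF C\otimes\cS)^\bg\cong\cS^q$ is graded-simple and not simple. Its support is finite and contains $Cg$, so it generates $G$. If it were an ordinary loop algebra of a simple algebra, $\ker\pi$ would be a nontrivial finite normal subgroup of $G$, and there are none.
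\end{proof}

The algebras in (3) still have $\omega=1$ and a simple core. In general even this cannot be achieved.

\begin{example}\label{ex:Q8}
Assume that $\FF$ contains a primitive fourth root of unity $\mathbf i$, and let
\[
G=H=\langle a,b\mid a^4=e,\ b^2=a^2,\ bab^{-1}=a^{-1}\rangle
\]
be the quaternion group. Let $\cZ=\FF[z]/(z^4-1)$, with $\deg z=a$, $a\cdot z=z$ and $b\cdot z=\mathbf iz^{-1}$. This is an $H$-field with $\oH=\{e,\beta\}$. Take $s(\beta)=b$, $u(\beta,\beta)=z^2$ and $\cB=\FF\oH$. Then $\cA=L_\cZ(\cB)=\cZ\oplus\cZ v$, with $v=1\otimes\beta$, is unital and graded-simple, and has eight components of dimension one. Since $b\cdot z^2=-z^2$, we have
\[
v(vv)=-(vv)v\neq0.
\]
The group $H$ has two orbits on the characters of $\cZ$, and $z^2$ takes the values $1$ and $-1$ on each. Hence $\cA\cong\cS\times\cS$, where $\cS$ is obtained from $M_2(\FF)$ by changing one product of matrix units to $E_{21}E_{12}=-E_{22}$. The usual argument with matrix units shows that $\cS$ is simple.

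Suppose that $\cA\cong\cA(\fD')$ for any datum with $\omega'=1$ and $\cB'$ simple. From $\cA_e=\FF1$ we get $|I'|=1$ and $\KK'=\FF$, and $\cB'_e$ is spanned by a unity of $\cB'$. Also $H'=G$. As $\cA$ is not simple, $N'$ is nontrivial, so it contains $b^2$. Write $v=w\otimes x$ as in \eqref{eq:twisted}. Then $x^2\in\cB'_e$, so $v(vv)=w^3\otimes xx^2=w^3\otimes x^2x=(vv)v$, a contradiction. Thus \cite[Theorem 5.2]{Eld} does not extend literally to nonabelian groups, even if nonsymmetric cocycles are allowed.
\end{example}

\section{Fine group-gradings on semisimple algebras}

In this section $\FF$ is algebraically closed, so that $\KK=\FF$, and algebras are finite-dimensional. Following \cite{CE}, we identify a grading with the set of its nonzero components. A group-grading, now by an arbitrary group, or a Brandt grading is \emph{fine} if it has no proper refinement of the same kind. If an algebra is spanned by elements that are homogeneous for both an $(I,H)$-grading and an $(I',H')$-grading, their common refinement is an $(I\times I',H\times H')$-grading.

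The universal group of a grading $\Delta$ is generated by its components, with a relation $UV=W$ whenever $0\neq UV\subseteq W$; commutativity is not imposed. Merging the components that become equal in this group gives the finest group-grading $\Delta_\gr$ coarser than $\Delta$. If $\Delta$ is an $(I,H)$-grading, only components with degrees of the form $(i,e,i)$ can be merged. Indeed, $\Delta_\gr$ refines the grading of $\cA^\bg$, where the $g_i$ are free generators in the free product of $H$ with a free group. This also shows, by Lemma \ref{le:Peirce}, that $\Delta_\gr$ is graded-simple if $\Delta$ is.

Given Brandt gradings $\Delta^m$ on algebras $\cA^m$, their union $\Delta^1\times\dots\times\Delta^n$ is a Brandt grading on $\cA^1\times\dots\times\cA^n$, with the disjoint union of the index sets.

\begin{theorem}\label{th:fine1}
The fine group-gradings on a semisimple algebra $\cA$ are exactly the gradings $(\Delta^1\times\dots\times\Delta^n)_\gr$, where $\cA=\cA^1\times\dots\times\cA^n$, each $\Delta^m$ is a graded-simple fine Brandt grading on $\cA^m$, and the following condition holds:
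\begin{itemize}
\item[$(*)$] among the $\cA^m$ for which $\Delta^m$ has only one component, each isomorphism class occurs at most once if $\chr\FF\neq2$, and at most twice if $\chr\FF=2$.
\end{itemize}
The pairs $(\cA^m,\Delta^m)$ are determined by the grading, up to order.
\end{theorem}
\begin{proof}
Let $\Gamma$ be a fine group-grading with graded-simple ideals $\cA^m$. Refine its restrictions to fine Brandt gradings $\Delta^m$, and let $\Delta$ be their product. Then $\Delta_\gr$ refines $\Gamma$, so the two are equal. Condition $(*)$ is necessary, as in \cite[Lemma 5.6]{CE}. If it fails, the component of degree $e$ contains an ideal $\cS^q\cong\cS\otimes\FF C$, with $C$ cyclic of order $q\in\{2,3\}$ and $q\neq\chr\FF$. The $C$-grading on this ideal gives a proper refinement.

Conversely, let $\Delta$ be a product as in the statement, and let $\Gamma'$ be a Brandt grading which refines $\Gamma=\Delta_\gr$. Let $\cW$ be the span of the elements homogeneous for both $\Delta$ and $\Gamma'$. A $\Gamma'$-homogeneous element $y$ is either $\Delta$-homogeneous or a sum of elements of $\Delta$-degrees $(i,e,i)$. In both cases $xy$ and $yx$ are $\Delta$-homogeneous whenever $x$ is. Hence $\cW$ is a $\Delta$-graded ideal. If $\Delta^m$ has more than one component, graded-simplicity provides a component whose degree is not of the form $(i,e,i)$. This is a component of $\Gamma$, so it lies in $\cW$, and therefore $\cA^m\subseteq\cW$. Thus $\cA^m$ is $\Gamma'$-graded and, as $\Delta^m$ is fine,
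\begin{equation}\label{eq:refines}
\Delta^m\text{ refines }\Gamma'|_{\cA^m}.
\end{equation}

Now let $\Gamma'$ be a group-grading. The sum of the remaining $\cA^m$ is the annihilator of those just considered, so it is $\Gamma'$-graded. Its simple ideals are Peirce-free and have no nontrivial group-gradings. By Theorem \ref{th:ordinary}.(1), each of its $\Gamma'$-graded-simple ideals has the form $\cS\otimes\FF N\cong\cS^r$, with $\chr\FF\nmid r$. Condition $(*)$ forces $r=1$. So \eqref{eq:refines} holds for every $m$. Then $\Delta$ refines $\Gamma'$, hence so does $\Delta_\gr$, and $\Gamma'=\Gamma$.

For uniqueness, the $\cA^m$ are the graded-simple ideals of $\Gamma$. If $\Delta'$ is another such product and $\Delta^m$ has more than one component, then \eqref{eq:refines} with $\Gamma'=\Delta'$ gives $\Delta^m=\Delta'^m$, since $\Delta'^m$ is fine. The same holds with the roles exchanged.
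\end{proof}

In particular, each factor $\Delta^m$ is determined by $(\Delta^m)_\gr$. Two group-gradings are equivalent exactly when they become isomorphic under some identification of their universal groups, so Theorem \ref{th:main}.(4) also governs the equivalence of the factors. It remains to recognize their fineness.

\begin{theorem}\label{th:fine2}
Let $\cB$ be graded-simple. The Brandt grading $\Delta$ of $\cA=L_\cZ(\cB)$ is fine if and only if the Brandt grading $\overline\Delta$ of $\cB$ is fine.
\end{theorem}
\begin{proof}
If an $(I',H')$-grading $\cB=\bigoplus\cB'_\delta$ properly refines $\overline\Delta$, the subspaces $\cZ_n\otimes\cB'_\delta$ form an $(I\times I',H\times H')$-grading which properly refines $\Delta$.

Conversely, let $\overline\Delta$ be fine, regard $\cB$ as a subspace of $\cA$ as in \eqref{eq:core}, and let $\Delta'$ be a Brandt refinement of $\Delta$. Realize $\Delta'$ as its common refinement with $\Delta$, and refine it further by Remark \ref{re:Brandt}. We may then assume that $\Delta'$ is an $(I',H')$-grading for which $\cA$ is central over an $H'$-field $\cZ'$ with support $N'$, and that
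\[
\cA'_{i,h,j}\subseteq\cA_{\bar\imath,\;a_i^{-1}f(h)a_j,\;\bar\jmath}
\]
for a homomorphism $f:H'\to H$, a map $i\mapsto\bar\imath$ from $I'$ to $I$, and elements $a_i\in H$.

By \eqref{eq:Zalg} and $\cA^2=\cA$, the action of $\cZ$ commutes with every linear map $\lambda$ that preserves the components of $\Delta$ and satisfies either $\lambda(xy)=\lambda(x)y$ or $\lambda(xy)=x\lambda(y)$ identically. In particular, it commutes with the Peirce projections of $\Delta'$.

We first show that $M=N'\cap\ker f$ is trivial. The $H'$-stable algebra $\cZ'_M=\bigoplus_{t\in M}\cZ'_t$ preserves the components of $\Delta$, acting on either side. If $\mathfrak r$ is its radical, then $\mathfrak r\cA$ is a proper $\Delta$-graded ideal, so $\mathfrak r=0$. If $M$ were nontrivial, we could write $1=d_1+d_2$ with nonzero idempotents in $\cZ'_M$. The Peirce components $d_\mu\cA d_\nu$ of Remark \ref{re:idempotents} would be $\Delta$-graded $\cZ$-submodules, and so would give a Brandt refinement of $\overline\Delta$. It would be proper, since $d_1x\neq0\neq d_2x$ for any nonzero $\Delta'$-homogeneous $x\in\cB$. Thus $f$ is injective on $N'$.

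Let $0\neq z\in\cZ_t$. For $b\in H'$, let $c_b$ act on $\cA'_{i,h,j}$ as $(f(b)a_i)^{-1}\cdot z$. These maps preserve the indices $i,j$, and by \eqref{eq:Zalg} they satisfy \eqref{eq:centroid} for $\Delta'$. Splitting them by $H'$-degrees, as in the definition of $\eps^{[t]}$, we get $c=\sum_{t'}c^{t'}$ with $c^{t'}\in\cZ'_{t'}$. Comparing $H$-degrees shows that $c^{t'}=0$ unless $f(t')=t$, so exactly one term is nonzero. Therefore $f$ maps the normal subgroup $N_1=N'\cap f^{-1}(N)$ isomorphically onto $N$, and each nonzero homogeneous element of $\cZ$ maps $\cA'_{i,h,j}$ onto $\cA'_{i,t'h,j}$ for some $t'\in N_1$.

For fixed $i$ and $j$, each coset of $N_1$ contains exactly one $h$ with $a_i^{-1}f(h)a_j\in s(\oH)$. So the components $\cA'_{i,h,j}$ contained in $\cB$ have distinct labels $(i,N_1h,j)$, and by \eqref{eq:core} they form an $(I',H'/N_1)$-grading on $\cB$. It refines $\overline\Delta$, so it equals $\overline\Delta$. Applying $\cZ$, we conclude that $\Delta'=\Delta$.
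\end{proof}

On a Peirce-free simple algebra every Brandt grading is a group-grading. Hence Theorems \ref{th:ordinary}, \ref{th:fine1} and \ref{th:fine2} reduce the fine gradings by arbitrary groups on commutative or anticommutative semisimple algebras to fine group-gradings on their simple ideals.

We close with the algebra mentioned in the Introduction.

\begin{example}
Let $\chr\FF=0$ and $\cA=\FF\times\FF\times M_2(\FF)$. Its graded-simple ideals have the form $M_n(\FF^\sigma N)$ \cite{BZS}, and one that has $\FF$ as a quotient is a group algebra. This excludes $\FF\times M_2(\FF)$, and condition $(*)$ excludes two separate copies of $\FF$. Up to equivalence, the fine Brandt gradings on $M_2(\FF)$ are its Peirce decomposition and its division grading by $(\ZZ/2)^2$. So $\cA$ has three fine group-gradings up to equivalence. Two of them combine the $\ZZ/2$-grading on $\FF\times\FF$ with these gradings on $M_2(\FF)$. The third is the natural grading on $\FF S_3$, which no abelian group realizes.
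\end{example}

\end{document}
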